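# Light Cycles in Planar Graphs of Minimum Degree Five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi(C_k)$ be the least $h$ such that every planar graph of minimum degree 5 that contains a $k$-cycle also contains a $k$-cycle whose vertices all have degree at most $h$. The cycle $C_k$ is *light* if $\varphi(C_k)$ is finite. It is known that $C_k$ is light for $3\le k\le 7$ and is not light for $k\ge 11$. The cases $k=8,9,10$ had been decided only for triangulations. We settle all three by proving $\varphi(C_k)\le 167$ for $3\le k\le 10$. Thus $C_k$ is light if and only if $k\le 10$. We also show that $\varphi(C_{10})\ge 22$, and we state a conjecture on cycles of lengths 11 and 12.

**Keywords** Light subgraph, Planar graph, Minimum degree, Cycle

## 1 Introduction and Main Results

All graphs are finite and simple. We write $C_k$ for the cycle on $k$ vertices.

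Kotzig [8] proved that every 3-connected planar graph has an edge whose ends have degree sum at most 13. More generally, a graph $F$ is *light* in a class if there is a constant $h$ such that every member containing $F$ contains a copy of $F$ whose vertices all have degree at most $h$. See the survey [7]. Among 3-connected planar graphs of minimum degree at least 4, the only light connected graphs are paths [3]. So it is minimum degree 5 that makes the question interesting for cycles. Light triangles in this class go back to Lebesgue [9], and Borodin [1] found the sharp bound 17 on their degree sum.

For triangulations, the light cycles were determined in 1999.

**Theorem 1** (Jendrol', Madaras, Soták and Tuza [6]; Madaras and Soták [11]). *The cycle $C_k$ is light in the class of plane triangulations of minimum degree 5 if and only if $3\le k\le 10$.*

The degree bounds obtained there for $k=8,9,10$ are $29$, $41$ and $415$. For arbitrary planar graphs of minimum degree 5, the cycles $C_3,\dots,C_6$ are light (see [5, 10, 12]). Madaras, Škrekovski and Voss [10] added $C_7$, with the bound 359. Borodin and Ivanova [2] lowered this to the optimal value 15 for 3-connected graphs. To our knowledge, the cases $k=8,9,10$ have remained open, even for 3-connected graphs.

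We settle these cases. Call a vertex *small* if its degree is at most 167, and *big* otherwise. Most of the work concerns graphs with no short separation through small vertices.

**Definition 2.** Let $H$ be a connected plane graph, and let $T$ be a set of at most four small vertices on its outer face, called *terminals*. The pair $(H,T)$ is **reduced** if the following hold.

- **(R1)** $V(H)\ne T$, and every vertex outside $T$ has degree at least 5.
- **(R2)** $T$ is independent, no terminal is a cut vertex, and the neighbour of each terminal of degree 1 is big.
- **(R3)** Every bounded face whose vertices are all small is bounded by a cycle.
- **(R4)** Let $\gamma$ be a simple closed curve formed by a path on two, three or four small vertices, together with an edge or with a curve through one bounded face. Then no vertex lies inside $\gamma$.

**Theorem 3.** *If $(H,T)$ is reduced and $3\le k\le 10$, then $H$ has a $k$-cycle all of whose vertices are small.*

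Passing to a suitable subgraph gives our main result.

**Theorem 4.** *For each $3\le k\le 10$, every planar graph of minimum degree 5 has a $k$-cycle all of whose vertices have degree at most 167.*

For $k=10$ this also improves the bound 415 for triangulations. The next theorem shows that the range of $k$ is best possible and that 167 cannot be replaced by 21. Part (i) is due to [6]; we include a proof for completeness.

**Theorem 5.**

1. *For all $k\ge 11$ and all $h$, some plane triangulation of minimum degree 5 contains a $k$-cycle and has a vertex of degree greater than $h$ on every $k$-cycle.*
2. *Some plane triangulation of minimum degree 5 has a vertex of degree at least 22 on every 10-cycle.*

**Corollary 6.** *The cycle $C_k$ is light in the class of planar graphs of minimum degree 5 if and only if $3\le k\le 10$.*

Our proof groups faces into blocks, restricts the blocks using the missing cycle, and splits Euler's formula among them. This technique is due to Ghosh, Győri, Martin, Paulos and Xiao [4], who used blocks of triangles to bound the number of edges in $C_6$-free planar graphs. Our blocks contain faces of length up to 6 and may be arbitrarily large. We need to control only those that contain a vertex of positive curvature. Measuring curvature by angles goes back to Lebesgue [9].

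We write $d(v)$ for the degree of a vertex $v$, and $N[I]$ for a vertex set $I$ together with all its neighbours. A *corner* is a visit of the boundary walk of a face to a vertex. The *length* $|f|$ of a face $f$ is its number of corners, and an $\ell$-*face* is a face of length $\ell$.

## 2 Proof of Theorem 5: Constructions

**(i)** Delete two adjacent vertices $a,b$ from the icosahedron, and let $p,q$ be their common neighbours. Take $N$ copies of the remaining 10-vertex graph, and join $q$ in each copy to $p$ in the next. Add two adjacent vertices $a,b$ and join them to each copy as in the icosahedron.

The result is a plane triangulation of minimum degree 5, in which $a$ and $b$ have degree $4N+1$. For large $N$ it has a $k$-cycle, formed by $a$ and $k-1$ consecutive neighbours of $a$. Any cycle avoiding $a$ and $b$ lies in one copy, so it has length at most 10.

**(ii)** Divide each face of the icosahedron into nine triangles in the regular way, obtaining a triangulation $G_0$. Its degrees are 5 and 6, and its vertices of degree 5 are at mutual distance at least 3. Insert nine vertices into each face so that they form an icosahedron with the three vertices of that face. The vertices of $G_0$ now have degree 20 or 24.

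Let $A$ be the 9-vertex graph consisting of:

- the cycle $p_1p_2r_2q_2q_1r_1$ and an edge $uv$;
- the edges from $u$ to $r_1,p_1,p_2,r_2$ and from $v$ to $r_1,q_1,q_2,r_2$;
- a vertex $y$ adjacent to $p_1$ and $p_2$.

For an edge $ab$ of $G_0$ with faces $abc$ and $abc'$, define the following operation. Delete $ab$ and the 18 vertices inserted in these faces. Insert two copies of $A$ and join their vertices $y$. In both copies, join $a$ to $y,p_1,r_1,q_1$ and join $b$ to $y,p_2,r_2,q_2$. Join $c$ to $q_1,q_2$ in one copy, and $c'$ to $q_1,q_2$ in the other.

This gives a triangulation in which the new vertices have degree 5. The degrees of $a$ and $b$ rise by 1, and those of $c$ and $c'$ fall by 1.

For each vertex $a$ of degree 5 in $G_0$, with neighbours $b_1,\dots,b_5$ in cyclic order, apply the operation to $ab_1$ and $ab_3$. Every vertex of $G_0$ then has degree at least 22. A cycle avoiding $V(G_0)$ has at most nine vertices. ∎

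## 3 Definitions and Preliminaries

Throughout Sections 3 and 4, $(H,T)$ is reduced, $3\le k\le 10$, and we suppose that **$H$ has no $k$-cycle of small vertices**.

By (R4), a cycle on at most four small vertices has no vertex inside it. In particular, the small vertices span no $K_4$ and no $K_{2,3}$.

**Definition 7.**

- A face is **short** if it is bounded, has length at most 6, and has only small vertices. By (R3), its boundary is a cycle.
- A **block** is a class of short faces under the equivalence relation generated by sharing an edge.
- A **disc** is a set of short faces that together fill the inside of a cycle. We also regard a disc as the subgraph formed by the boundaries of its faces.
- A vertex is **enclosed** if all its faces are short.
- A **centre** is an enclosed vertex of degree 5 such that four of its faces are triangles and the fifth has length at most 5. We write $W(v)$ for the set of five faces at a centre $v$.

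Enclosed vertices are not terminals, so they have degree at least 5. Every interior vertex of a disc is enclosed.

**Lemma 8.** *Let $I$ be a nonempty set of enclosed vertices with $|N[I]|\le 9$. Then $I$ is a clique and $|I|\le 3$. Moreover, $|N[I]|$ is at least $6,8,9$ when $|I|=1,2,3$, respectively.*

*Proof.* All vertices of $N[I]$ are small, so two vertices $u,w\in I$ have at most two common neighbours. Hence $|N[\{u,w\}]|$ is at least 10 if $u,w$ are nonadjacent, and at least 8 if they are adjacent. So $I$ is a clique, and $|I|\le 3$ because there is no $K_4$.

If $|I|=3$, at least nine edges leave $I$. No vertex is adjacent to all of $I$, and each pair in $I$ has at most one common neighbour outside $I$. So these edges have at least six different ends outside $I$. ∎

**Lemma 9.** *If $v$ is a centre, then $W(v)$ is a disc with at most $k-1$ vertices.*

*Proof.* Let $vx_ix_{i+1}$, $1\le i\le 4$, be triangular faces at $v$, and let $f$ be the fifth face. Suppose that $f$ contains $x_i$ for some $2\le i\le 4$. Then the edge $vx_i$ and a curve through $f$ separate $x_1$ from $x_5$, contrary to (R4). So $W(v)$ is a disc, with 6, 7 or 8 vertices.

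The four triangles give cycles of lengths $3,4,5,6$. The boundary of $W(v)$ is a cycle missing only $v$, and $v$ can be inserted between $x_1$ and $x_2$. Thus $W(v)$ has cycles of all lengths from 3 to its order, and its order is therefore less than $k$. ∎

We call the boundary of $W(v)$ its *rim*. A disc is **maximal for $v$** if it is inclusion-maximal among the discs that contain $W(v)$ and have at most $k-1$ vertices.

**Lemma 10.** *Let $D$ be maximal for a centre $v$, and let $f\notin D$ be a short face sharing an edge with $D$. Then the boundary of $f$ meets $D$ in a path. Consequently $D\cup\{f\}$ is a disc with at least $k$ vertices.*

*Proof.* Suppose that the intersection is disconnected. Take an edge $xx'$ in one component and a vertex $y$ in another. Since $v$ is interior, the boundary of $D$ has at most eight edges. So, after possibly exchanging $x$ and $x'$, it contains an $x$–$y$ path $P$ with at most three edges.

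Close $P$ to a curve $\gamma$ through $f$. By (R4), no vertex is inside $\gamma$. In particular $v$, and with it the whole interior of $D$, is outside $\gamma$.

One of the two $x$–$y$ paths on the boundary of $f$ lies on or inside $\gamma$, so all its vertices are on $P$. As $x$ and $y$ are in different components of the intersection, this path has an edge $e$ not in $D$. The edge $e$ and a subpath of $P$ form a cycle of length at most 4 with no vertex inside. The faces inside this cycle are short. Adding them to $D$ gives a larger disc with the same vertices, a contradiction.

So the intersection is connected. It is not the whole boundary of $f$, since $f$ is bounded and $f\notin D$. Hence it is a path, and the last assertion follows from maximality. ∎

**Lemma 11.** *Let $v$, $D$ and $f$ be as in Lemma 10. Then $k=10$, and $W(v)$ consists of five triangles. The disc $D$ consists of $W(v)$ and one 5-face. The face $f$ is also a 5-face, and it meets $D$ in exactly one edge of the rim and its ends.*

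*Proof.* Let $D'=D\cup\{f\}$, let $C$ be its boundary, and let $I\ni v$ be its set of interior vertices. Let $D$ have $m\le k-1$ vertices, and let $f$ have $t$ *new* vertices, that is, vertices not in $D$. Put $r=m+t-k$. Then
$$0\le r\le t-1\le 3,\qquad |C|=k+r-|I|.$$

The new vertices are consecutive on $C$ and have degree 2 in $D'$. Hence $N[I]\subseteq V(D)$, and Lemma 8 applies to $I$. Call the vertices of $D$ outside $N[I]$ *spare*. There are at most $3,1,0$ spare vertices when $|I|=1,2,3$, respectively.

Let $z\in I$, and let $x,y$ be consecutive neighbours of $z$ that both lie on $C$. The path $xzy$ cuts off from $D'$ a region containing the corner between $zx$ and $zy$. Since $I$ is a clique, this region contains no other vertex of $I$. It is therefore a face of the graph formed by $C$ and the edges at $I$. Call the subpath of $C$ on its boundary an *arc of $z$*. Arcs have the following properties.

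- Different arcs share no edge, and every inner vertex of an arc is new or spare.
- At most one arc contains new vertices.
- Each $z\in I$ has at least $5,3,2$ arcs when $|I|=1,2,3$, respectively, and they are consecutive on $C$. For $|I|=3$ we use here that the triangle on $I$ bounds a face.

To *insert* $z$ means to replace an arc $xy$ of $z$ of length 1 by the path $xzy$.

**Case 1: $r\le |I|$.** At most $4,2,1$ arcs have length greater than 1 when $|I|=1,2,3$, respectively. So every vertex of $I$ has an arc of length 1. Inserting $|I|-r$ vertices of $I$ into $C$ gives a $k$-cycle, a contradiction.

**Case 2: $|I|=2$ and $r=3$.** Here $|C|=k+1$. Choose $z\in I$ whose arcs contain no new vertex. Three consecutive arcs of $z$ have lengths $1,1,1$, or lengths $1,1,2$ in some order. So two neighbours of $z$ are joined by a subpath of $C$ of length 3. Replacing it by the path through $z$ gives a $k$-cycle, a contradiction.

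**Case 3: $I=\{v\}$ and $r\in\{2,3\}$.** Here $|C|=k+r-1$. The four arcs without new vertices form a path of length at most 7. The five neighbours of $v$ occupy positions
$$0=a_0<a_1<a_2<a_3<a_4\le 7$$
on this path. No two positions differ by $r+1$, since a shortcut through $v$ would then give a $k$-cycle.

Any five numbers in $\{0,\dots,7\}$ include two that differ by 4, so $r=2$. Considering the sets $\{0,3,6\}$, $\{1,4,7\}$ and $\{2,5\}$, we see that the positions are $0,1,2,6,7$ or $0,1,5,6,7$.

Thus one arc contains three spare vertices. It follows that $m=9$, $k=10$, $t=3$ and $|C|=11$. Two arcs have length 4, and the other three have length 1.

Any chord of $C$ in $D'$ joins two vertices of the same long arc. If they are at distance 2 on that arc, the chord gives a 10-cycle. If they are at distance 3, it gives a 9-cycle into which $v$ can be inserted. Hence every chord joins the two ends of a long arc. Both such chords are present, since a centre lies on no 6-face. This is the asserted structure. ∎

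We can now describe the blocks that matter.

**Lemma 12.** *A block $B$ containing a centre is a disc. It has at most nine vertices or exactly one interior vertex.*

*Proof.* Let $v$ be a centre in $B$. If $B$ is maximal for $v$, we are done. Otherwise every disc that is maximal for $v$ shares an edge with another face of $B$. By Lemma 11, $k=10$, and every such disc consists of $W(v)$ and one 5-face.

Let $\mathcal P$ be the set of short faces outside $W(v)$ that contain a rim edge. Applying Lemma 11 to one maximal disc shows that each $f\in\mathcal P$ is a 5-face meeting $W(v)$ in exactly one edge and its ends. So $W(v)\cup\{f\}$ is a disc with nine vertices, and it must itself be maximal for $v$.

Now apply Lemma 11 to each of these discs. Every short face sharing an edge with a member of $\mathcal P$ lies in $W(v)\cup\mathcal P$, and two members of $\mathcal P$ meet only in rim vertices. Hence $B=W(v)\cup\mathcal P$, which is a disc whose only interior vertex is $v$. ∎

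The last preliminary result concerns big vertices.

**Definition 13.** A vertex is **tight** if it has degree 5, has exactly one big neighbour, and all its faces are bounded triangles.

**Lemma 14.** *No four consecutive neighbours of a big vertex are all tight.*

*Proof.* Let $v_0,\dots,v_5$ be consecutive neighbours of a big vertex $b$, and suppose that $v_1,\dots,v_4$ are tight. There are vertices $w_0,\dots,w_4$ such that, for $1\le l\le 4$, the neighbours of $v_l$ in cyclic order are
$$b,\ v_{l-1},\ w_{l-1},\ w_l,\ v_{l+1}.$$
All terms of the sequence
$$v_0,w_0,v_1,w_1,\dots,v_4,w_4,v_5 \tag{1}$$
are small, and any three consecutive terms form a triangle. Ten consecutive distinct terms would therefore span cycles of all lengths from 3 to 10. We show that such terms exist.

First observe:

$(\ast)$ *No cycle on at most four small vertices contains a path $v_{l-1}v_lv_{l+1}$.*

Indeed, such a cycle misses $w_{l-1}$ or $w_l$ and separates that vertex from $b$, contrary to (R4).

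Suppose that $w_j=v_i$ with $i\ge j+2$. Then $v_i$ is adjacent to $v_j$ and $v_{j+1}$, which contradicts $(\ast)$ unless $j=0$ and $i=5$. By symmetry, the only possible equalities between a $w$ and a $v$ are $w_0=v_5$ and $w_4=v_0$. They cannot both hold, because $b,v_0,v_1,v_4,v_5$ would then be the branch vertices of a subdivided $K_5$.

Suppose next that $w_i=w_j$ with $i<j$. By the previous paragraph, this vertex is none of $v_0,\dots,v_5$. If $j-i\le 3$, it is adjacent to $v_{l-1}$ and $v_{l+1}$ for some $l$, contrary to $(\ast)$.

If $w_0=w_4$, then $w_0w_1w_2w_3$ is a 4-cycle. It has no vertex inside, so $b,v_0,\dots,v_5$ are outside it. Each of $w_1,w_2$ has exactly two edges outside the cycle, and at most one chord lies inside. So one of $w_1,w_2$ has degree 4. That vertex lies only on bounded faces, so it is not a terminal, contrary to (R1).

Thus the first ten or the last ten terms of (1) are distinct, a contradiction. ∎

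## 4 Proof of Theorem 3

We give each corner an *angle*, in units for which a full turn is 84. Let $a(v)$ be the sum of the angles at $v$, and let $n$ be the order of $H$. Summing over faces will give $\sum_v a(v)<84n$. Summing over vertices and blocks will give the opposite inequality.

A corner at a small vertex is **mixed** if exactly one of its two edges leads to a big vertex. The angles are assigned as follows.

| Corner | Angle |
|---|---|
| at a big vertex, in any face | the number of its two edges that lead to non-tight vertices |
| in a bounded $\ell$-face with no big vertex | $42-84/\ell$ |
| at a small vertex, not mixed, in a bounded face with a big vertex | $30$ |
| mixed, in a bounded triangle | $21$ at a tight vertex, $20$ otherwise |
| mixed, in a bounded face of length at least 4 | $22$ |
| in the outer face, at a small non-terminal | $30$ |
| in the outer face, at a terminal | $84$ if the terminal has degree 1, $74$ otherwise |

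**Lemma 15.** $\sum_v a(v)\le 84n-4$.

*Proof.* We claim that each bounded $\ell$-face has angle sum at most $42\ell-84$. If it has no big vertex, equality holds. Otherwise there are three cases.

- It has at least two corners at big vertices. The sum is then at most $4+30(\ell-2)\le 42\ell-84$.
- It has exactly one such corner, and $\ell\ge4$. The two neighbouring corners are mixed, so the sum is at most $2+44+30(\ell-3)\le 42\ell-84$.
- It is a triangle with one big vertex and $j$ tight vertices. The sum is $(2-j)+(40+j)=42$.

Now let the outer face have length $\ell$. By (R2), each terminal has exactly one corner in it, and the next corner is at a non-terminal. These two angles sum to at most $\max\{74+30,\ 84+2\}=2\cdot42+20$. Every other corner has angle at most 30. So the outer face has angle sum at most $42\ell+80$.

By Euler's formula, $\sum_f(42|f|-84)=84(n-2)$, where $f$ ranges over all faces. Hence $\sum_v a(v)\le 84(n-2)+84+80$. ∎

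Let $v$ be a small vertex that is not enclosed. A **run** at $v$ is a maximal sequence of consecutive corners in short faces. If $v$ has a run, its remaining corners form maximal sequences called **gaps**. The *length* of a run or gap is its number of corners.

Each run lies in one block. A run of length $c$ contributes to that block the **share**
$$\sigma(1)=4,\qquad \sigma(2)=14,\qquad \sigma(3)=0,\qquad \sigma(c)=2\quad(c\ge4).$$
Let $s(v)$ be the sum of the shares of the runs at $v$, with $s(v)=0$ if $v$ is big. For a block $B$, let $s(B)$ be the sum of the shares of its runs.

**Lemma 16.** *If $v$ is not enclosed, then $a(v)-s(v)\ge 84$.*

*Proof.* Every corner of a short face has angle at least 14. So the angle sum of a run minus its share is at least $10,14,42,54$ when its length is $1$, $2$, $3$, at least $4$, respectively.

**Case 1: $v$ is big.** By Lemma 14, at least $168/4=42$ of its neighbours are not tight. Each contributes 2 to $a(v)$.

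**Case 2: $v$ is a terminal.** If $d(v)=1$, its only angle is 84. Otherwise its outer corner gives 74. It also has a run, which gives at least 10 after subtracting its share, or another corner in a face that is not short, which gives at least 20.

**Case 3: $v$ is a small non-terminal.** Here $d(v)\ge5$. A corner of $v$ in a face that is not short has angle at least 20, and at least 30 if it is not mixed.

The first and last edges of a gap lead to small vertices, so a gap has an even number of mixed corners. A gap of odd length therefore has a corner that is not mixed. Hence a gap has angle sum at least $30,40,70,80$ when its length is at least $1,2,3,4$, respectively. This gives the following bounds.

| Runs at $v$ | Gaps at $v$ | Lower bound on $a(v)-s(v)$ |
|---|---|---|
| none | | $5\cdot 20=100$ |
| one, of length 1 | length at least 4 | $10+80=90$ |
| one, of length 2 | length at least 3 | $14+70=84$ |
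| one, of length 3 | length at least 3 | $42+70=112$ |
| one, of length at least 4 | one | $54+30=84$ |
| two, of total length at least 3 | two | $24+60=84$ |
| two, each of length 1 | total length at least 3 | $20+70=90$ |
| at least three | at least three | $3(10+30)=120$ |

It remains to consider one run of length 3 and one gap of length 2, where the same estimate gives $42+40=82$. If a face of the run is not a triangle, we gain at least 7. If a corner of the gap has angle at least 22, we gain at least 2. Otherwise both corners of the gap are mixed corners of bounded triangles. Then $v$ is tight, and $a(v)=42+21+21=84$. ∎

All faces at an enclosed vertex lie in one block. For a block $B$, let $I(B)$ be the set of enclosed vertices whose faces lie in $B$.

**Lemma 17.** *Every block $B$ satisfies $\displaystyle s(B)\ge\sum_{v\in I(B)}\bigl(84-a(v)\bigr)$.*

*Proof.* Corners of short faces of lengths $3,4,5,6$ have angles $14,\ 21,\ 25.2,\ 28$. So every enclosed vertex has $a(v)\ge70$, and $a(v)\ge84$ unless it is a centre. If $B$ has no centre, there is nothing more to prove.

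Otherwise $B$ is a disc by Lemma 12, and $I=I(B)$ is its set of interior vertices. Put $i=|I|$. It suffices to show that $s(B)\ge14i$.

Each boundary vertex of $B$ has exactly one run in $B$. Let $n_c$ be the number of these runs of length $c$, and put $p=\sum_c n_c$ and $q=\sum_{f\in B}(|f|-3)$. Euler's formula gives $\sum_{f\in B}(|f|-2)=p+2i-2$. Counting the corners of $B$, we get
$$\sum_c c\,n_c+\sum_{z\in I}d(z)=\sum_{f\in B}|f|=3(p+2i-2)-2q,$$
that is,
$$2n_1+n_2-\sum_{c\ge4}(c-3)n_c=6+2q-\sum_{z\in I}\bigl(6-d(z)\bigr). \tag{2}$$

**Case 1: $i=1$.** The interior vertex is a centre, so the right side of (2) is $5+2q$. If $n_2\ge1$, then $s(B)\ge14$. If $n_2=0$, then $n_1\ge3$. When $n_1\ge4$ we have $s(B)\ge16$. When $n_1=3$, the parity of (2) forces a run of length at least 4, and $s(B)\ge 3\cdot4+2=14$.

**Case 2: $i\ge2$.** By Lemma 12, $B$ has at most nine vertices, so Lemma 8 gives $i\in\{2,3\}$. A vertex whose run has length 1 has only its two boundary edges in $B$, so it is not in $N[I]$. Hence
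$$n_1\le 9-|N[I]|\le 3-i.$$
By (2), $2n_1+n_2\ge6-i$. Therefore $n_2\ge i$, and $s(B)\ge14i$. ∎

Each share is counted at one vertex and in one block. So Lemmas 16 and 17 give
$$\sum_v\bigl(a(v)-84\bigr)\ \ge\ \sum_B\Bigl(s(B)-\sum_{v\in I(B)}\bigl(84-a(v)\bigr)\Bigr)\ \ge\ 0.$$
This contradicts Lemma 15 and proves Theorem 3. ∎

## 5 Proof of Theorem 4

Let $G$ be a plane graph of minimum degree 5. A *piece* is a pair $(H,T)$ with the following properties.

- $H$ is a subgraph of $G$.
- $T$ consists of at most four vertices of $H$ that are small in $G$ and lie on a common face of $H$.
- The set $X=V(H)\setminus T$ is nonempty, and every edge of $G$ with an end in $X$ belongs to $H$.

The pair $(G,\emptyset)$ is a piece. Choose a piece with $|X|$ minimum and, subject to this, with $|V(H)|+|E(H)|$ minimum. Redraw $H$ so that a face containing $T$ is the outer face.

A vertex is small in $H$ if and only if it is small in $G$. By Theorem 3, it therefore suffices to show that $(H,T)$ is reduced. Property (R1) is immediate.

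**Connectivity and (R2).** A component of $H[X]$, together with its edges to $T$ and their ends, gives a piece. By minimality, $H[X]$ is connected, $T$ is independent, and each terminal has a neighbour in $X$. So $H$ is connected and no terminal is a cut vertex.

Suppose that a terminal $t$ has degree 1 and that its neighbour $x$ is small. Since $d(x)\ge5>|T|$, the set $X\setminus\{x\}$ is nonempty. Deleting $t$ and making $x$ a terminal gives a piece with fewer non-terminals, a contradiction.

**(R3) and (R4).** Let $\gamma$ be a simple closed curve that avoids the outer face. Suppose that it meets $H$ only in at most four small vertices and in entire edges joining them. Let $Y$ be the set of vertices inside $\gamma$.

The outer face lies outside $\gamma$, so $Y\subseteq X$. If $Y\neq\emptyset$, the part of $H$ on or inside $\gamma$ is a piece whose terminals are the vertices on $\gamma$. By minimality,
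$$Y=\emptyset\quad\text{or}\quad Y=X. \tag{3}$$

A curve as in (R4) contains an edge. Since $T$ is independent, the curve passes through a vertex of $X$. So $Y\ne X$, and (R4) follows from (3).

Finally, suppose that a small vertex $x$ occurs twice on the boundary walk of a bounded face $f$. Then some closed curve through $f$ meets $H$ only in $x$ and has neighbours of $x$ on both sides. By (3), all of $X$ is inside this curve. Hence $x$ and its neighbour outside the curve are adjacent terminals, which is impossible. This proves (R3) and completes the proof of Theorem 4. ∎

Corollary 6 follows from Theorem 4 and Theorem 5(i).

## 6 Conclusions

Theorems 4 and 5 give $22\le\varphi(C_{10})\le167$. We have not optimized the upper bound, and the exact values of $\varphi(C_8)$, $\varphi(C_9)$ and $\varphi(C_{10})$ remain unknown.

Theorem 4 also implies that a planar graph with no $k$-cycle, for some $3\le k\le10$, is 4-degenerate. The icosahedron shows that this fails for every $k\ge13$. Although $C_{11}$ and $C_{12}$ are not light, we expect them to be unavoidable.

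**Conjecture 18.** *Every planar graph of minimum degree 5 contains an 11-cycle and a 12-cycle.*
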